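\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb C}
\def\p{\partial}

\begin{document}

\title{Trisecting a Lefschetz pencil with one cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gay~\cite{Gay} proved that a Lefschetz pencil on a closed $4$--manifold gives
a trisection, in the sense of Gay and Kirby~\cite{GK}, whose sectors retract
onto three prescribed regular fibers. We give a shorter proof, in which base
points and critical points play the same role. Each contributes one
$2$--handle attached to a thickened fiber. We cut the thickened fiber in half
so that every attaching circle is cut into two arcs. One half is a sector, the
other half together with the $2$--handles is a second, and what remains is the
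third.
\end{abstract}

\maketitle

\section{Introduction}

We use the definitions of~\cite{Gay}. Manifolds are smooth and oriented,
charts respect orientations, $X$ is a closed connected $4$--manifold, and
corners are introduced or smoothed as usual in handle theory.

\begin{definition}
A {\em topological Lefschetz pencil} $(B,\pi)$ on $X$ consists of a finite set
$B \neq \emptyset$ of {\em base points} and a smooth map
$\pi \colon X \setminus B \to S^2$. In suitable coordinates $\pi$ is
$(z_1,z_2) \mapsto [z_1:z_2]$ near each base point and
$(z_1,z_2) \mapsto z_1^2+z_2^2$ near each critical point, and no fiber
contains two critical points. Fix disjoint closed coordinate balls
$U_1,\ldots,U_b$ centered at the base points. The {\em compact fiber} $F_y$ is
the part of $\pi^{-1}(y)$ outside their interiors. For a regular value $y$ it
is a connected surface with $b$ boundary circles, whose genus $h$ is the
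{\em genus} of the pencil.
\end{definition}

\begin{definition}
A decomposition $X = X_1 \cup X_2 \cup X_3$ is a {\em $(g,k)$--trisection} if
the {\em sectors} $X_j$ are diffeomorphic to $\natural^k S^1 \times B^3$,
their pairwise intersections are $3$--dimensional handlebodies of genus $g$,
and their triple intersection is a closed surface of genus $g$.
\end{definition}

\begin{theorem}[Gay~\cite{Gay}] \label{T:Main}
Let $(B,\pi)$ be a topological Lefschetz pencil of genus $h$ on $X$, with $b$
base points and $l$ critical points, and let $y_1,y_2,y_3$ be any three
distinct regular values. Then $X$ has a $(2h+2b+l-1,\,2h+b-1)$--trisection in
which $X_j$ deformation retracts onto $F_{y_j}$ for $j=1,2,3$.
\end{theorem}

We will recognize the pieces of the trisection using two elementary
operations.

\begin{definition}
To {\em add a collar} to a manifold $M$ is to glue on $P \times [0,1]$ along
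$P \times \{0\}$, where $P \subset \p M$ is a compact submanifold of
codimension $0$. To {\em drill} a properly embedded arc out of a
$3$--manifold is to remove an open tubular neighborhood of the arc.
\end{definition}

Adding a collar to $M$ gives a manifold which is diffeomorphic to $M$ and
deformation retracts onto it. Drilling a boundary parallel arc out of a
handlebody is the same as taking a boundary sum with a solid torus, so it
gives a handlebody of genus one greater.

\begin{proof}[Proof of Theorem~\ref{T:Main}]
Put $k = 2h+b-1$ and $n = b+l$. We want a $(k+n,k)$--trisection.

\medskip
{\em The handles.}
Let $U_i' \subset U_i$ be the concentric ball of half the radius, and restrict
$\pi$ from now on to $Y = X \setminus \bigcup_i \operatorname{int} U_i'$. On
each sphere $\p U_i'$ the map $\pi$ is a Hopf fibration. Over the regular
values $\pi$ is a fiber bundle, whose fiber $F$ is a compact fiber with a
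collar added.

We first recall the standard handle decomposition of a Lefschetz fibration
(\cite{Kas}, \cite[Section~8.2]{GS}). Identify $S^2$ with
$\C \cup \{\infty\}$ so that $y_1 = \infty$, so that $y_2$ and $y_3$ are
interior to the unit disk $D$, and so that near each critical point
$\pi = q\exp(z_1^2+z_2^2)$, where the critical value $q$ has $|q|=2$. On
$\{1 \le |\pi| \le 3\}$ the function $\log|\pi|$ is Morse, with $l$ critical
points, all of index $2$. It has a gradient-like field which is tangent to
$\p Y$ and preserves $\arg \pi$: patch the Euclidean gradient of
$\operatorname{Re}(z_1^2+z_2^2)$ near the critical points to a lift of the
radial field elsewhere. The descending disks lie over distinct rays. Their
thickenings are therefore $l$ disjoint $2$--handles, missing $\p Y$, attached
to
\[ Z = \pi^{-1}(D) = F \times D \]
along circles in $l$ distinct fibers over $\p D$. Let $X_1$ be the closure of
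the complement in $Y$ of $Z$ and these handles. The flow shows that $X_1$ is
$\{|\pi| \ge 3\} \cong F \times B^2$ with a collar added.

Now put back the balls. Each $U_i'$ meets $Z$ in $\p_i F \times D$, where
$\p_i F$ is the $i$th boundary circle of $F$. This is a tubular neighborhood
of a Hopf fiber in $\p U_i'$, hence an unknotted solid torus, so
\[ (U_i',\, U_i' \cap Z) \cong (B^2 \times B^2,\, S^1 \times B^2). \]
In other words, $U_i'$ is one more $2$--handle attached to $Z$. For its
attaching circle we may take $\p_i F \times \{w\}$, with $w$ any interior
point of $D$. Thus $X$ is obtained by attaching $n$ disjoint $2$--handles to
$Z$ and capping off with $X_1$.

Redraw $D$ as the square $[-1,1]^2$, with coordinates $(s,t)$, so that
$y_2 = (0,\frac12)$, $y_3 = (0,-\frac12)$, and the $l$ fibers above lie over
$\{1\} \times (0,1)$. Then $Z = V \times [-1,1]$, with last coordinate $t$,
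where $V = F \times [-1,1]$ is a handlebody of genus $k$. Since $\p V$
contains both $F \times \{1\}$ and $\p F \times \{0\}$, attaching circles of
both kinds lie in level surfaces $\p V \times \{t\}$. Choosing the points
$w = (0,t)$ and the numbering suitably, we can write the $n$ attaching circles
as
\[ c_i \times \{t_i\}, \qquad c_i \subset \p V, \qquad
   0 < t_1 < \cdots < t_n < 1. \]
We no longer need to distinguish the two kinds of handle.

\medskip
{\em The cut.}
Cut $Z$ along $V \times \{0\}$ into the halves $Z^\pm = \{\pm t \ge 0\}$, and
put $H^\pm = Z^\pm \cap \p Z$. Then $Z^\pm \cong F \times B^2$, and $H^\pm$ is
a handlebody of genus $k$, being $V \times \{\pm 1\}$ with a collar added.

Perturb the curves $c_i$ to be pairwise transverse in $\p V$. Divide each
$c_i$ into two closed arcs $a_i^+$ and $a_i^-$, with $a_i^-$ so short that it
misses all the other $c_j$. Push $a_i^- \times \{t_i\}$ straight down to
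height $-t_i$. These pushes meet neither each other nor the other circles, so
they isotope the attaching link to $K_1 \cup \cdots \cup K_n$, where
\[ K_i = \bigl(a_i^+ \times \{t_i\}\bigr) \cup
         \bigl(\p a_i^- \times [-t_i,t_i]\bigr) \cup
         \bigl(a_i^- \times \{-t_i\}\bigr). \]
Each $K_i \cap H^\pm$ is a single arc, parallel into $\p H^\pm$ across the
rectangle $R_i^\pm = a_i^\pm \times \{0 \le \pm t \le t_i\}$. Moreover
\begin{equation} \label{E:Order}
 R_i^\pm \cap K_j = \emptyset \quad \text{for } j > i,
\end{equation}
because the part of $K_j$ with $|t| \le t_i$ lies over $\p a_j^-$, which
misses $c_i$.

Isotope the attaching regions to disjoint tubular neighborhoods
$N_j = S^1 \times B^2$ of the $K_j$. Take them thin enough
that~\eqref{E:Order} holds with $N_j$ in place of $K_j$, and such that
$N_j \cap H^\pm = S^1_\pm \times B^2$, where $S^1_\pm$ are the two halves of
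$S^1$. All these isotopies of attaching maps extend to an isotopy of $Z$
supported near $\p Z$, so we may realize them by changing the product
coordinates on $Z$ near $\p Z$, leaving the handles and $X_1$ where they are.
The coordinates along $F_{y_2}$ and $F_{y_3}$ do not change, since these
surfaces lie in the interior of $Z$. (This is why we shrank the balls $U_i$.)

Let $E^\pm$ be the closure of $H^\pm \setminus \bigcup_j N_j$. We get $E^\pm$
from $H^\pm$ by drilling the arcs $K_i \cap H^\pm$ in the order
$i = n,\ldots,1$. By~\eqref{E:Order}, each arc is still boundary parallel when
its turn comes. Hence $E^+$ and $E^-$ are handlebodies of genus $k+n$.

\medskip
{\em The trisection.}
We already have $X_1$. Set
\[ X_2 = Z^+, \qquad X_3 = Z^- \cup (\text{the $n$ handles}). \]
Observe that $B^2 \cong S^1_- \times [0,1]$, with $S^1_-$ corresponding to
$S^1_- \times \{0\}$. Each handle $B^2 \times B^2$ meets $Z^-$ only in
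$S^1_- \times B^2$, so it is merely a collar added to $Z^-$. Therefore every
$X_j$ is diffeomorphic to $F \times B^2 \cong \natural^k S^1 \times B^3$, and
deformation retracts onto $F \times \{y_j\}$ and then onto $F_{y_j}$.

The boundary of $X_1$ consists of $E^+$, $E^-$ and the solid tori
$B^2 \times S^1$ in the boundaries of the handles. So we can read off the
intersections.
\begin{itemize}
\item $X_1 \cap X_2$ is $E^+$.
\item $X_1 \cap X_3$ is $E^-$ together with the $n$ solid tori
 $B^2 \times S^1$. Each of these meets $E^-$ in $S^1_- \times S^1$, and so is
 again a collar.
\item $X_2 \cap X_3$ is $V \times \{0\}$ together with the $n$ tubes
 $S^1_+ \times B^2$, which are attached to it as $1$--handles. It is
 orientable because it lies in $\p X_2$.
\end{itemize}
All three are handlebodies of genus $k+n$. The first and the last are
complementary pieces of $\p X_2 = H^+ \cup (V \times \{0\})$, so
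$X_1 \cap X_2 \cap X_3 = \p E^+$ is a closed surface of genus
$k+n = 2h+2b+l-1$.
\end{proof}

\begin{remark}
The proof in~\cite{Gay} pulls back a decomposition of $S^2$ into three bigons
and then needs two different constructions. A ball around each critical point
is joined to one sector by a finger, which is carved out of the other two. The
decomposition is then extended over each base ball by a movie that pinches
three solid tori in turn, after which the sectors and their intersections have
to be identified a second time. Here a single cut replaces both constructions.
No ball around a base point or critical point is subdivided, and each piece is
identified once. We do not claim that the two trisections are isotopic.
\end{remark}

\begin{remark}
Several ingredients are borrowed. Drilling arcs in order of height is the
device used in~\cite{Gay} to recognize one of the pairwise intersections.
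Putting all the $2$--handles into one sector goes back to Gay and
Kirby~\cite[Lemma~14]{GK}. There they cancel $1$--handles of that sector,
whereas here only half of each attaching region lies on the sector and there
is nothing to cancel. Tubing a Heegaard surface along bridge arcs is a
standard $3$--dimensional technique. A move related to our cut, in which a
$2$--handle is halved and the halves are absorbed by two neighboring pieces,
is used by Courte, Moussard, Ren and Zhou~\cite{CMRZ}. Handles attached along
the binding of an open book, as the $U_i'$ are, are familiar from concave
fillings~\cite{GayConcave}, and attaching links that lie on parallel Heegaard
surfaces are studied by Lisca and Parma~\cite{LP}.
\end{remark}

\begin{remark}
Other routes from Lefschetz structures to trisections use more machinery and
have further aims. Castro and Ozbagci~\cite[Theorem~3.7]{CO} obtain the values
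of $g$ and $k$ above for $b=1$, together with a diagram, by building and
gluing relative trisections; see also~\cite{IY}. Baykur and Saeki~\cite{BS}
treat fibrations without base points, using homotopies of generic maps.
\end{remark}

\begin{remark}
The framings of the handles never entered the argument, and neither did the
orientations of the charts on $X$. So the proof also gives the achiral version
of the theorem noted in~\cite{Gay}. The hypothesis $B \neq \emptyset$ is what
makes $V$ a handlebody.
\end{remark}

\begin{remark}
For the pencil of lines in $\C P^2$ we have $k=0$ and $n=1$. Here $Z$ is a
$4$--ball, and $K_1$ is an unknot crossing the equator of $\p Z$ twice. The
proof produces three $4$--balls whose pairwise intersections are solid tori.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BS}
R.~\.{I}. Baykur and O.~Saeki,
{\em Simplifying indefinite fibrations on $4$--manifolds},
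arXiv:1705.11169.

\bibitem{CO}
N.~A. Castro and B.~Ozbagci,
{\em Trisections of $4$--manifolds via Lefschetz fibrations},
arXiv:1705.09854.

\bibitem{CMRZ}
S.~Courte, D.~Moussard, Q.~Ren and X.~Zhou,
{\em Multisections and bridge positions in arbitrary dimensions},
arXiv:2608.00460.

\bibitem{GayConcave}
D.~T. Gay,
{\em Explicit concave fillings of contact three-manifolds},
Math. Proc. Cambridge Philos. Soc. {\bf 133} (2002), 431--441.

\bibitem{Gay}
D.~T. Gay,
{\em Trisections of Lefschetz pencils},
Algebr. Geom. Topol. {\bf 16} (2016), 3523--3531.

\bibitem{GK}
D.~T. Gay and R.~Kirby,
{\em Trisecting $4$--manifolds},
Geom. Topol. {\bf 20} (2016), 3097--3132.

\bibitem{GS}
R.~E. Gompf and A.~I. Stipsicz,
{\em $4$--manifolds and Kirby calculus},
Graduate Studies in Mathematics 20, Amer. Math. Soc., 1999.

\bibitem{IY}
T.~Isoshima and R.~Yabuguchi,
{\em Trisections and Lefschetz fibrations with $(-n)$--sections},
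arXiv:2512.21001.

\bibitem{Kas}
A.~Kas,
{\em On the handlebody decomposition associated to a Lefschetz fibration},
Pacific J. Math. {\bf 89} (1980), 89--104.

\bibitem{LP}
P.~Lisca and A.~Parma,
{\em Horizontal decompositions, I},
arXiv:2205.00482.

\end{thebibliography}

\end{document}
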